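\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dn}[1]{[\![#1]\!]}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tB}{\widetilde{B}}

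\begin{document}

\title[The Euler-Maxwell system with weak relaxation]{Global smooth solutions of the Euler-Maxwell system: uniformity in the relaxation frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Euler-Maxwell system for electrons in $\R^3$ with relaxation frequency $\nu\in[0,1]$. Global smooth solutions near the constant state are known for $\nu=0$ when the flow is irrotational, and for $\nu>0$ under a smallness condition which degenerates as $\nu\to0$. We prove global existence with a threshold independent of $\nu$. The data may be the sum of a smooth, localized, irrotational part of fixed small size and an arbitrary $H^3$ part whose size is a small multiple of $\nu$. We also obtain $L^q$ decay rates on the time scale $\nu t$, with constants independent of $\nu$.
\end{abstract}

\maketitle

Keywords: Euler-Maxwell system; weak relaxation; global existence; uniform decay.

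\section{Introduction}

An isentropic electron fluid moving through a uniform background of immobile ions is governed by the Euler-Maxwell system
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\pa_t n+\na\cdot(nu)=0,\\
&\pa_t u+u\cdot\na u+\tfrac1n\na p(n)=-(E+u\times B)-\nu u,\\
&\pa_tE-\na\times B=nu,\qquad \pa_tB+\na\times E=0,\\
&\na\cdot E=1-n,\qquad \na\cdot B=0,
\end{aligned}\right.
\end{equation}
for $t>0$, $x\in\R^3$. The unknowns are the density $n$, the velocity $u$ and the electromagnetic field $[E,B]$. The pressure $p$ is smooth near $1$, with $c^2:=p'(1)>0$. We write $\rho=n-1$ and $U=[\rho,u,E,B]$, and prescribe $U|_{t=0}=U_0$. A quadruple $[\rho,u,E,B]$ is called \emph{compatible} if $\na\cdot E=-\rho$ and $\na\cdot B=0$. In these units the plasma frequency and the speed of light equal one. Thus $\nu$ is the ratio of the collision frequency to the plasma frequency. It cannot be scaled away, and in a hot plasma it is very small.

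For $\nu=1$, Duan \cite{Duan} constructed global solutions for data small in $H^s$, $s\ge4$. For data small in $H^{13}$ and $L^1$ he showed that $\rho$, $[u,E]$ and $B$ decay in $L^q$ with the exponents $\frac{11}4$, $2-\frac3{2q}$ and $\frac32-\frac3{2q}$. The regularity needed for existence was lowered to $H^3$ in \cite{UWK,TWW} and to a critical Besov space in \cite{Xu}, and the regularity needed for decay was studied in \cite{XMK}. Tan-Wang-Wang \cite{TWW} raised the exponent for the density to $4-\frac3{2q}$. Estimates uniform in the strong relaxation limit $\nu\to\infty$ are given in \cite{Xu,CPSX}. These works absorb the nonlinear terms into the dissipation. For small $\nu$ the dissipation is proportional to $\nu$, so the amplitude which can be treated in this way tends to zero with $\nu$.

For $\nu=0$ the stabilizing mechanism is dispersion. Irrotational flows, meaning those with $B=\na\times u$, solve a quasilinear Klein-Gordon system with two speeds, which has space-time resonances \cite{Ge}. Global solutions were constructed by Germain-Masmoudi \cite{GM} and Ionescu-Pausader \cite{IP}. If $B_0-\na\times u_0$ has size $\delta$, Ionescu-Lie \cite{IL} proved that the lifespan is at least of order $1/\delta$; see also Sun \cite{Sun}.

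To our knowledge, it has remained open whether a fixed small irrotational datum produces a global solution for all small $\nu>0$. We prove that it does. Let $\Ga$ stand for any of the six fields $\pa_j$ and $\Omega_j=(x\times\na)_j$, let $\Ga^I$ be a product of $|I|$ of them, and put
\[
\|g\|_{\CH^k}=\sum_{|I|\le k}\|\Ga^Ig\|_{L^2},\qquad \jb{x}=(1+|x|^2)^{1/2}.
\]

\begin{theorem}\label{main}
Let $s\ge3$ be an integer and let $\alpha>1/2$. There are $N$, $\eps_0>0$ and $C_0$, depending only on $p,s,\alpha$, such that the following holds for all $\nu\in[0,1]$ and $\eps\in(0,\eps_0]$. Let $U_0=V_0+U_0^*$, where $V_0=[r_0,v_0,F_0,\na\times v_0]$ and $U_0^*=[\rho_0^*,u_0^*,E_0^*,B_0^*]$ are compatible and
\begin{equation}\label{data}
\|V_0\|_{\CH^N}+\|\jb{x}^\alpha V_0\|_{L^2}\le\eps,\qquad \|U_0^*\|_{H^s}\le\eps\nu .
\end{equation}
Then \eqref{EM} has a unique solution $U\in C([0,\infty);H^s)\cap Lip([0,\infty);H^{s-1})$ with $U(0)=U_0$, and
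\[
\|U(t)\|_{H^s}\le C_0\eps\big[\nu+(1+\nu t)^{-20}\big].
\]
If moreover $s=13$ and $\|[u_0^*,E_0^*,B_0^*]\|_{L^1}\le\eps\nu$, then for $t\ge0$ and $2\le q\le\infty$,
\begin{equation}\label{rates}
\begin{aligned}
\|n(t)-1\|_{L^q}&\le C_0\eps(1+\nu t)^{-4+\frac3{2q}},\\
\|[u(t),E(t)]\|_{L^q}&\le C_0\eps(1+\nu t)^{-2+\frac3{2q}},\\
\|B(t)\|_{L^q}&\le C_0\eps(1+\nu t)^{-\frac32+\frac3{2q}}.
\end{aligned}
\end{equation}
\end{theorem}

For smooth localized data one can take $U_0^*=[0,0,0,B_0-\na\times u_0]$. The only hypothesis for global existence which involves $\nu$ is then
\[
\|B_0-\na\times u_0\|_{H^3}\le\eps_0\nu .
\]
The case $V_0=0$, $\nu=1$ contains the main theorem of \cite{Duan}. The case $\nu=0$ is an irrotational result of the type proved in \cite{GM,IP}. The exponents in \eqref{rates} are those known for fixed $\nu$ from \cite{Duan,TWW}. What is new is that the size of $V_0$ and all constants are independent of $\nu$. The integer $N$ is large and we do not compute it. We also do not claim that the restriction on the vorticity is necessary.

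The closest earlier result is that of Rousset-Sun \cite{RS}, who proved stability for the Navier-Stokes-Poisson system uniformly in the viscosity. We borrow from them the idea of splitting the solution into a damped irrotational flow, treated by dispersion, and a small remainder, treated by the energy method. Two further difficulties arise here. First, relaxation destroys irrotationality already at the linear level, since $Y=B-\na\times u$ satisfies
\[
\pa_tY=\na\times(u\times Y)+\nu\na\times u .
\]
We therefore introduce an auxiliary system with a nonlocal damping which preserves $Y=0$, and correct its solution so that the linear error is $O(\nu^2)$. Second, the resonances exclude a normal form argument. We treat them with the space-time resonance method \cite{GMS} and, as in \cite{Deng,IL}, with the rotation fields. We propagate only a weight slightly larger than $\jb{x}^{1/2}$ and measure decay in $L^2$ on dyadic time intervals. This suffices because every quadratic term contains a derivative, and the resulting argument tolerates the damping.

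Our notation is as follows. The constants $C$ (large) and $\la>0$ (small), and those implicit in $\ls$ and $\sim$, never depend on $\nu$, $\eps$ or $t$. We write $\|\cdot\|_k$ for the $H^k$ norm, $\|\cdot\|$ for the $L^2$ norm and $\jb{\cdot,\cdot}$ for the $L^2$ inner product. A Fourier multiplier and its symbol share the same letter. The projections onto divergence-free fields and onto gradients are $\mathbb P$ and $\mathbb Q$. Throughout, $\mu=\nu/2$ and $\tau=\nu t$.

Section \ref{s2} reduces Theorem \ref{main} to three propositions. Section \ref{s3} proves global existence, given the auxiliary flow. Section \ref{s4} contains the linear estimates, and Section \ref{s5} constructs the auxiliary flow. The rates \eqref{rates} are proved in Section \ref{s6}.

\section{Reformulation of the problem}\label{s2}

Define $h$ by $h(0)=0$ and $h'(\rho)=p'(1+\rho)/(1+\rho)$. For compatible data, \eqref{EM} is equivalent to
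\begin{equation}\label{U}
\left\{\begin{aligned}
&\pa_t\rho+\na\cdot((1+\rho)u)=0,\\
&\pa_tu+u\cdot\na u+h'(\rho)\na\rho+E+u\times B+\nu u=0,\\
&\pa_tE-\na\times B-(1+\rho)u=0,\\
&\pa_tB+\na\times E=0.
\end{aligned}\right.
\end{equation}
Let
\[
D=(1+\na\times\na\times)^{-1}=\mathbb Q+(1-\Delta)^{-1}\mathbb P .
\]
This operator is bounded and self-adjoint, commutes with the curl, and satisfies $\na\cdot Dg=\na\cdot g$ and $D\ge(1-\Delta)^{-1}$. The auxiliary system for $V=[r,v,F,G]$ is
\begin{equation}\label{V}
\left\{\begin{aligned}
&\pa_tr+\na\cdot((1+r)v)+\mu r=0,\\
&\pa_tv+v\cdot\na v+h'(r)\na r+F+v\times G+\mu Dv=0,\\
&\pa_tF-\na\times G-(1+r)v+\mu DF=0,\\
&\pa_tG+\na\times F+\mu DG=0,\qquad V|_{t=0}=V_0.
\end{aligned}\right.
\end{equation}
In the three propositions of this section we assume \eqref{data}, with $N$ large and $\eps_0$ small.

\begin{proposition}\label{pV}
The problem \eqref{V} has a global solution. It is compatible, $G=\na\times v$, and
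\begin{equation}\label{Vb}
\|V(t)\|_{s+4}+\|F(t)\|_{\dot H^{-1/2}}\ls\eps\jb{\tau}^{-20},\qquad
\int_0^\infty\|V(t)\|_{W^{s+1,\infty}}dt\ls\eps .
\end{equation}
\end{proposition}

If $\nu=0$, then $U_0^*=0$ and $U=V$ gives Theorem \ref{main}, uniqueness being classical \cite{Kato}. Outside Section \ref{s5} we therefore assume $\nu>0$. Define the approximate solution
\[
U^a=[r,u^a,F,B^a],\qquad u^a=v+z,\quad z=\mu(D^2-2D)F,\quad B^a=G+\mu\na\times D^2F .
\]
It is compatible. We have $\pa_tF=D^{-1}v-\mu DF+rv$, and hence
\[
\pa_tz=\mu(D-2)v-\mu Dz+\mu(D^2-2D)(rv).
\]
Also $\na\cdot z=\mu r$ and $\na\times\na\times D^2=D-D^2$. It follows that $U^a$ solves \eqref{U} with the right-hand side $\CR=[\CR_1,\dots,\CR_4]$ given by
\begin{equation}\label{res}
\begin{aligned}
\CR_1&=\na\cdot(rz),\qquad \CR_3=-rz,\qquad \CR_4=\mu\na\times D^2(rv-\mu DF),\\
\CR_2&=\mu(2-D)z+\mu(D^2-2D)(rv)+z\cdot\na u^a+v\cdot\na z\\
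&\quad+z\times B^a+v\times(B^a-G).
\end{aligned}
\end{equation}
The linear terms in \eqref{res} carry a factor $\nu^2$ and the quadratic terms a factor $\nu$. Set $A(t)=\|[V,U^a](t)\|_{W^{s+1,\infty}}$. Then
\[
\|U^a-V\|_{s+3}\ls\nu\|V\|_{s+4},\qquad \|\CR\|_s\ls(\nu^2+\nu A)\|V\|_{s+4},
\]
so \eqref{Vb} gives
\begin{equation}\label{AR}
\sup_{t\ge0}A(t)+\int_0^\infty A\,dt\ls\eps,\qquad \|U_0-U^a(0)\|_s+\int_0^\infty\|\CR\|_s\,dt\ls\eps\nu .
\end{equation}
We write $W=U-U^a=[\si,w,\tE,\tB]$ for the remainder.

\begin{proposition}\label{pW}
The system \eqref{U} has a unique solution $U\in C([0,\infty);H^s)\cap Lip([0,\infty);H^{s-1})$ with $U(0)=U_0$, and $\sup_{t\ge0}\|W(t)\|_s\ls\eps\nu$.
\end{proposition}

\begin{proposition}\label{pD}
Let $s=13$ and $\|[u_0^*,E_0^*,B_0^*]\|_{L^1}\le\eps\nu$. Then, for $0\le j\le2$,
\[
\jb{\tau}^{\frac{13}4}\|\na^j\si\|+\jb{\tau}^{\frac54}\|\na^j[w,\tE]\|+\jb{\tau}^{\frac34}\|\na^j\tB\|\ls\eps\jb{\tau}^{-\frac j2}.
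\]
\end{proposition}

Theorem \ref{main} follows from these propositions, the bound $\|U^a\|_s\ls\eps\jb{\tau}^{-20}$, and the inequality $\|g\|_{L^q}\ls\|g\|^{1-\kappa}\|\na^2g\|^\kappa$ with $\kappa=\frac34-\frac3{2q}$.

\section{Global solutions for the nonlinear system}\label{s3}

Here we deduce Proposition \ref{pW} from Proposition \ref{pV}.

\subsection{A priori estimates}

Put
\[
\CD=\|[\si,w]\|_s^2,\qquad \CJ=\|W\|_s\CD+A\|W\|_s^2+\|\CR\|_s\|W\|_s .
\]

\begin{theorem}[a priori estimates]\label{ap}
Let $U\in C([0,t_*];H^s)$ be a compatible solution of \eqref{U} with $\sup_t\|W\|_s$ less than a small constant. There is a functional $\CE\sim\|W\|_s^2$ such that
\begin{equation}\label{ap1}
\frac d{dt}\CE+\la\nu\CD\le C\CJ .
\end{equation}
\end{theorem}

\begin{proof}
We compute as if $U$ were smooth; the usual mollification justifies this.

\medskip\noindent{\it Step 1.} The remainder is compatible and solves
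\begin{equation}\label{W}
\left\{\begin{aligned}
&\pa_t\si+u\cdot\na\si+(1+\rho)\na\cdot w=\ell_1,\\
&\pa_tw+u\cdot\na w+h'(\rho)\na\si+\tE+w\times\tB+\nu w=\ell_2,\\
&\pa_t\tE-\na\times\tB-(1+\si)w=\ell_3,\qquad \pa_t\tB+\na\times\tE=\ell_4,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
\ell_1&=-w\cdot\na r-\si\na\cdot u^a-\CR_1,\qquad \ell_3=rw+\si u^a-\CR_3,\qquad \ell_4=-\CR_4,\\
\ell_2&=-w\cdot\na u^a-(h'(\rho)-h'(r))\na r-u^a\times\tB-w\times B^a-\CR_2 .
\end{align*}
Since $\|h'(\rho)-h'(r)\|_s\ls\|\si\|_s$, we have $\|\ell_j\|_s\ls A\|W\|_s+\|\CR\|_s$.

\medskip\noindent{\it Step 2.} Let
\[
\CE^0=\sum_{|\gamma|\le s}\int h'(\rho)|\pa^\gamma\si|^2+(1+\rho)|\pa^\gamma w|^2+|\pa^\gamma[\tE,\tB]|^2\,dx .
\]
Apply $\pa^\gamma$ to \eqref{W} and pair the four equations with $h'(\rho)\pa^\gamma\si$, $(1+\rho)\pa^\gamma w$, $\pa^\gamma\tE$ and $\pa^\gamma\tB$. The curl terms cancel, and so do the terms $\pm\jb{\pa^\gamma w,\pa^\gamma\tE}$. The other terms with $|\gamma|+1$ derivatives are
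\[
\tfrac12h'(\rho)u\cdot\na|\pa^\gamma\si|^2+\tfrac12(1+\rho)u\cdot\na|\pa^\gamma w|^2+(1+\rho)h'(\rho)\na\cdot(\pa^\gamma\si\,\pa^\gamma w).
\]
After integration by parts they contribute at most $C\|[\rho,u]\|_{W^{1,\infty}}\CD\ls(A+\|W\|_s)\CD$. The time derivatives of the weights obey the same bound. So do the commutators of $\pa^\gamma$ with $u$, $\rho$ and $h'(\rho)$: split each coefficient into its value at $U^a$, whose derivatives are $O(A)$ in $L^\infty$, and a difference which is $O(\|W\|_s)$ in $H^s$, and use $s\ge3$. Apart from the terms with $\ell_j$, there remain
\[
\jb{\rho\,\pa^\gamma w,\pa^\gamma\tE},\qquad \jb{\pa^\gamma(\si w),\pa^\gamma\tE},\qquad \jb{\pa^\gamma(w\times\tB),(1+\rho)\pa^\gamma w}.
\]
They are $O(A\|W\|_s^2+\|W\|_s\CD)$, because $\rho=r+\si$. Hence
\begin{equation}\label{ap2}
\frac d{dt}\CE^0+\nu\|w\|_s^2\le C\CJ .
\end{equation}

\medskip\noindent{\it Step 3.} We recover the dissipation of $\si$ with the interactive functional of \cite{Duan},
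\[
\CE^{\rm int}=\sum_{|\gamma|\le s-1}\jb{\pa^\gamma w,\na\pa^\gamma\si}.
\]
By \eqref{W}, the $H^{s-1}$ norms of $\pa_t\si+\na\cdot w$ and of $\pa_tw+c^2\na\si+\tE+\nu w$ are $O(\|W\|_s\CD^{1/2}+A\|W\|_s+\|\CR\|_s)$. Compatibility gives $\jb{\pa^\gamma\tE,\na\pa^\gamma\si}=\|\pa^\gamma\si\|^2$. Since $\nu\le1$, we obtain
\[
\frac d{dt}\CE^{\rm int}+\la\|\si\|_s^2\le C\|w\|_s^2+C\CJ .
\]
Together with \eqref{ap2}, this proves \eqref{ap1} for $\CE=\CE^0+\kappa\nu\CE^{\rm int}$ with a small constant $\kappa>0$.
\end{proof}

\subsection{Proof of global existence}

The system \eqref{U} is symmetrizable hyperbolic. By \cite{Kato} it has a unique local solution in $H^s$, which continues as long as $\|U\|_s$ stays small, and compatibility is preserved. By \eqref{ap1} there is $\la_0>0$ such that, as long as $\|W\|_s\le\la_0\nu$,
\[
\frac d{dt}\CE\le CA\,\CE+C\|\CR\|_s\CE^{1/2}.
\]
Gronwall's inequality and \eqref{AR} then give $\|W(t)\|_s\le C\eps\nu$. If $C\eps_0\le\la_0/2$, this bound persists for all time by continuity. The Lipschitz property follows from the equations. This proves Proposition \ref{pW}.

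\section{Linearized homogeneous systems}\label{s4}

\subsection{Dispersive estimates}

In this subsection $\La=\pm\jb{a\xi}$ with $a\in\{1,c\}$, and $0<\beta\le1/10$. We use the classical dispersive and endpoint Strichartz estimates for the Klein-Gordon equation in $\R^3$ (see \cite{KT,MNO}):
\begin{equation}\label{KG}
\|e^{-it\La}g\|_{L^\infty}\ls|t|^{-3/2}\|g\|_{W^{3,1}},\qquad \|e^{-it\La}g\|_{L^2(\R;L^6)}\ls\|g\|_1 .
\end{equation}
If $\La'$ denotes the multiplier $\na_\xi\La$, then
\begin{equation}\label{comm}
(x-t\La')e^{-it\La}=e^{-it\La}x .
\end{equation}
For $T\ge1$ put $I_T=[T/2,2T]$ and $\varpi_T(x)=1+|x|/T$. By \eqref{comm} and Hardy's inequality $\||\xi|^{-1}\hat g\|\ls\|\na\hat g\|$,
\begin{equation}\label{mult}
\|\varpi_Te^{it\La}Mg\|\ls\|\varpi_Tg\|\quad\text{if }|t|\le2T\text{ and }|M|+\min\{1,|\xi|\}|\na_\xi M|\ls1 .
\end{equation}
By interpolation, such multipliers $M$ are bounded on $L^2(\jb{x}^{2\kappa}dx)$ for $0\le\kappa\le1$. Define
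\[
\|g\|_{X^k}=\sum_{|I|\le k}\|\jb{x}^{\frac12+\beta}\Ga^Ig\| .
\]
Radial multipliers commute with $\Ga$. Writing $\La=\La^{-1}(1-a^2\Delta)$, we see that $\La$ maps $X^{k+2}$ to $X^k$. Fix a radial $\varphi\in C_c^\infty(|x|<2)$ equal to $1$ for $|x|\le1$. Put $\varphi_1=\varphi$ and $\varphi_R(x)=\varphi(x/R)-\varphi(2x/R)$ for $R=2,4,\dots$

\begin{lemma}\label{KS}
For $t\ge1$,
\[
\||x|e^{-it\La}g\|_{L^\infty}^2\ls t^{-1}\|g\|_{\CH^{12}}\sum_{|I|\le2}\|\jb{x}\Omega^Ig\| .
\]
\end{lemma}

\begin{proof}
Let $\phi=e^{-it\La}g$, and suppose first that $\hat g$ is supported in $|\xi|\le2K$, where $K\ge1$. The inverse of the map $\xi\mapsto y=\na_\xi\La$ is $y\mapsto\pm y/(a\sqrt{a^2-|y|^2})$, and $a^2-|y|^2\gtrsim K^{-2}$ when $|\xi|\le2K$. Cutting it off, we get a real field $\Xi\in C_c^\infty(|y|<a)$ with $-i\na\phi=\Xi(\La')\phi$ and $|\pa^\gamma\Xi|\ls K^{1+2|\gamma|}$. In particular $\int\jb{\zeta}^2|\hat\Xi(\zeta)|d\zeta\ls\|\Xi\|_4\ls K^9$.

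Differentiate $e^{i(1-\kappa)\zeta\cdot x/t}e^{i\kappa\zeta\cdot\La'}\phi$ in $\kappa\in[0,1]$ and use \eqref{comm}. This gives
\[
\|(e^{i\zeta\cdot\La'}-e^{i\zeta\cdot x/t})\phi\|\le\frac{|\zeta|}t\sup_\kappa\|xe^{i\kappa\zeta\cdot\La'}g\|\ls\frac{\jb{\zeta}^2}t\|\jb{x}g\| .
\]
Integration against $\hat\Xi$ yields $\|(-i\na-\Xi(x/t))\phi\|\ls K^9t^{-1}\|\jb{x}g\|$. Since $\Xi$ is real, $\na|\phi|^2=2\operatorname{Re}\big(\bar\phi\,(\na-i\Xi(x/t))\phi\big)$. Hence, for every $\varrho>0$,
\begin{equation}\label{sph}
\varrho^2\int_{S^2}|\phi(\varrho\omega)|^2d\omega\le\int_{\R^3}\big|\na|\phi|^2\big|dx\ls K^9t^{-1}\|g\|\,\|\jb{x}g\| .
\end{equation}
For general $g$, apply \eqref{sph} to $\varphi_K(-i\na)\Omega^Ig$ with $|I|\le2$. Its $L^2$ norm is $O(K^{-10}\|g\|_{\CH^{12}})$, and its weighted norm is $O(\|\jb{x}\Omega^Ig\|)$. Now use the Sobolev inequality on $S^2$, take square roots and sum over dyadic $K$.
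\end{proof}

\begin{theorem}\label{disp}
Let $\phi=e^{-it\La}g$, $T\ge2$ and $t\in I_T$. Then, for any function $f$,
\begin{align}
\|\varpi_T\phi(t)\|_{L^\infty}&\ls T^{-\frac32}\big(\|g\|_{W^{3,1}}+\|g\|_{X^{13}}\big),\label{d1}\\
\|\varpi_Tf\,\na\phi(t)\|&\ls\|g\|_{X^{13}}\big(T^{-\frac32}\|f\|+T^{-\frac12-\beta}\|f\|_{L^\infty}\big),\label{d2}\\
\|\phi\|_{L^2(I_T;L^\infty)}&\ls T^{-\frac{1+\beta}2}\|g\|_{X^{13}}.\label{d3}
\end{align}
\end{theorem}

\begin{proof}
Normalize $\|g\|_{X^{13}}=1$. Let $g_R=\varphi_Rg$ and $\phi_R=e^{-it\La}g_R$. Then $\|g_R\|_{\CH^{13}}\ls R^{-1/2-\beta}$. Lemma \ref{KS}, applied to $g_R$, $\na g_R$ and $\La g_R$, gives
\begin{equation}\label{d4}
\big\||x|[\phi_R,\na\phi_R,\La\phi_R]\big\|_{L^\infty}\ls T^{-1/2}R^{-\beta}.
\end{equation}
Summing in $R$ and using \eqref{KG}, we get \eqref{d1}, and also the part of \eqref{d2} where $|x|\ge T$.

Next apply \eqref{comm} to $\La g_R$ and use $\La\La'=-ia^2\na$. This amounts to commuting with a Lorentz boost, as in \cite{Kl}. We obtain
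\[
\na\phi_R=\phi_R^{(1)}+\phi_R^{(2)},\qquad \phi_R^{(1)}=\frac{i}{a^2t}x\La\phi_R,\qquad \phi_R^{(2)}=-\frac i{a^2t}e^{-it\La}(x\La g_R).
\]
By \eqref{d4}, \eqref{KG} and $\|x\La g_R\|_1\ls R\|g_R\|_2$,
\[
\|\phi_R^{(1)}\|_{L^\infty}\ls T^{-\frac32}R^{-\beta},\qquad
\|\phi_R^{(2)}(t)\|+\|\phi_R^{(2)}\|_{L^2(I_T;L^6)}\ls T^{-1}R^{\frac12-\beta}.
\]
Thus $\na\phi$ is the sum of $\sum_{R\le T}\phi_R^{(1)}$, which is $O(T^{-3/2})$ in $L^\infty$, and of $\sum_{R\le T}\phi_R^{(2)}+\sum_{R>T}\na\phi_R$, which is $O(T^{-1/2-\beta})$ in $L^2$. This proves \eqref{d2} where $|x|\le T$.

We turn to \eqref{d3}. By \eqref{KG}, $\|\phi_R\|_{L^2(I_T;L^\infty)}\ls T^{-1}R^{1-\beta}$, which is sufficient for $R\le T^{1/2}$. For $R>T^{1/2}$, Morrey's inequality on balls of radius $\varrho=T/R$ gives
\[
\|\phi_R\|_{L^\infty}\ls\varrho^{-\frac12}\|\phi_R\|_{L^6}+\varrho\|\phi_R^{(1)}\|_{L^\infty}+\varrho^{\frac12}\|\phi_R^{(2)}\|_{L^6}.
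\]
Therefore $\|\phi_R\|_{L^2(I_T;L^\infty)}\ls T^{-1/2}R^{-\beta}+R^{-1-\beta}$. Summation over $R>T^{1/2}$ finishes the proof.
\end{proof}

\subsection{Time-frequency estimates}

Write \eqref{U} as $\pa_tU=LU+\CN(U)$, where $L$ is the linear part and
\[
\CN(U)=[-\na\cdot(\rho u),\ -u\cdot\na u-u\times B-(h'(\rho)-c^2)\na\rho,\ \rho u,\ 0].
\]
We need a version of the spectral analysis in \cite[Section 4]{Duan} which is uniform in $\nu\in(0,1]$.

\begin{lemma}\label{freq}
Let $U=e^{tL}U_0$ with $U_0$ compatible. Put $P=[\rho,u,E]$ and $k=|\xi|$. Then $|\hat\rho|\ls e^{-\tau/2}k\jb{k}^{-1}|\hat P_0|$. For $k\ge1$ we have $|\hat U|\ls e^{-\la\tau/k^2}|\hat U_0|$. For $k\le1$,
\[
|\hat B|\ls e^{-\la\tau k^2}\big(k|\hat P_0|+|\hat B_0|\big),\qquad
|\hat P|\ls e^{-\la\tau}|\hat P_0|+ke^{-\la\tau k^2}\big(k|\hat P_0|+|\hat B_0|\big).
\]
\end{lemma}

\begin{proof}
The components parallel to $\xi$ satisfy $|\hat\rho|=k|\hat E_\parallel|$, $\hat u_\parallel=\pa_t\hat E_\parallel$ and $(\pa_t^2+\nu\pa_t+1+c^2k^2)\hat E_\parallel=0$. As $\nu\le1$, the quantity $\jb{k}|\hat E_\parallel|+|\hat u_\parallel|$ is at most $Ce^{-\tau/2}$ times its initial value.

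On $\xi^\perp$ the Hermitian map $i\xi\times$ has eigenvalues $\pm k$. Up to the sign of $\hat B$, the transverse part of $[\hat u,\hat E,\hat B]$ therefore solves two copies of the linear system with matrix
\[
\mathsf M=\begin{pmatrix}-\nu&-1&0\\1&0&k\\0&-k&0\end{pmatrix},\qquad \det(\chi-\mathsf M)=(\chi+\nu)(\chi^2+k^2)+\chi .
\]
There is a root $-\nu\vartheta$ with $0<\vartheta<1$, and $\vartheta/(1-\vartheta)=k^2+\nu^2\vartheta^2$. Since $\nu^2\vartheta(1-\vartheta)\le1/4$, we get $k^2\le\vartheta/(1-\vartheta)\le\frac43k^2$. Hence $\vartheta\sim k^2\jb{k}^{-2}$ and $1-\vartheta\sim\jb{k}^{-2}$. The other two roots have sum $-\nu(1-\vartheta)$ and product $k^2/\vartheta\ge k^2+\frac34$. They are thus $-\mu(1-\vartheta)\pm i\omega$ with $\omega^2\ge k^2+\frac12$. The three roots are separated by $\la\jb{k}$ and $|\mathsf M|\ls\jb{k}$, so the spectral projections are uniformly bounded. This settles the case $k\ge1$.

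Let $k\le1$. An eigenvector for the real root is
\[
\mathsf e=\Big[-\frac{\vartheta}{k(1-\vartheta)},\ \frac{\nu\vartheta}k,\ 1\Big]^{T}=[O(k),O(k),1]^T .
\]
Since $\mathsf M^T=\mathsf{JMJ}$ with $\mathsf J=\operatorname{diag}(1,-1,1)$, the corresponding projection is $\Pi=\Pi_{33}\,\mathsf e(\mathsf{Je})^T$. Its upper left $2\times2$ block is $O(k^2)$, and $\operatorname{tr}\Pi=1$ gives $\Pi_{33}=1+O(k^2)$. So the last row and the last column of $1-\Pi$ are $O(k)$. The claim follows from $e^{t\mathsf M}=e^{-\vartheta\tau}\Pi+(1-\Pi)\,O(e^{-\la\tau})\,(1-\Pi)$.
\end{proof}

We have $|\hat\rho_0|\le|\hat E_0|$ for $k\le1$, and
\begin{equation}\label{hf}
e^{-\la\tau/k^2}\ls\jb{\tau}^{-l/2}k^l\qquad(k\ge1,\ l\ge0).
\end{equation}
Integrating the bounds of Lemma \ref{freq} in $\xi$, with $l=9$, we get the following.

\begin{corollary}\label{lin}
For compatible $U_0$ let
\[
\dn{U_0}=\|U_0\|_{12}+\min\Big\{\|[u_0,E_0,B_0]\|_{L^1},\ \||\xi|^{-\frac12}[\hat u_0,\hat E_0]\|+\||\xi|^{-\frac32}\hat B_0\|\Big\}.
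\]
Then $U=e^{tL}U_0$ satisfies, for $0\le j\le3$,
\[
e^{\tau/2}\|\na^j\rho\|+\jb{\tau}^{\frac54+\frac j2}\|\na^j[u,E]\|+\jb{\tau}^{\frac34+\frac j2}\|\na^jB\|\ls\dn{U_0}.
\]
\end{corollary}

\section{Global solutions for the auxiliary system}\label{s5}

This section proves Proposition \ref{pV} for $0\le\nu\le1$. Fix $\beta\in(0,1/10]$ such that $\frac12+\frac54\beta\le\alpha$ and such that the condition \eqref{beta} below holds; that condition involves only $c$. Decreasing $\alpha$ if necessary, we set
\[
\alpha=\tfrac12+\tfrac54\beta,\qquad m=s+20,\qquad N\ge3+20m/\beta,\qquad \theta=\frac m{N-3}\le\frac\beta{20}.
\]

\subsection{Energy estimates}

\begin{lemma}
For $|J|+|K|\le k$ and $j\le k$,
\begin{gather}
\|\Ga^Jf\,\Ga^Kg\|\ls\|f\|_{L^\infty}\|g\|_{\CH^k}+\|g\|_{L^\infty}\|f\|_{\CH^k},\label{moser}\\
\|g\|_{\CH^j}\ls\|g\|^{1-j/k}\|g\|_{\CH^k}^{j/k},\qquad
\|g\|_{X^m}\ls\|\jb{x}^\alpha g\|^{1-\theta}\|g\|_{\CH^{N-3}}^\theta,\label{interp}\\
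\|\jb{x}g\|_{L^\infty}\ls\|g\|_{\CH^3}.\label{wsob}
\end{gather}
Also $\|h'(r)-c^2\|_{\CH^k}\ls\|r\|_{\CH^k}$ when $\|r\|_{L^\infty}$ is small.
\end{lemma}

\begin{proof}
We argue as in \cite[\S12]{Ha}. By density we may take $g\in C_c^\infty$. Let $a_j=\max_{|I|=j}\|\Ga^Ig\|_{L^{2k/j}}$. The fields $\Ga$ are divergence free, so one integration by parts and H\"older's inequality give $a_j^2\ls a_{j-1}a_{j+1}$ for $0<j<k$. Hence $a_j\ls a_0^{1-j/k}a_k^{j/k}$. This gives \eqref{moser} and, with the chain rule, the bound for $h'(r)$. The same argument in $L^2$ gives the first inequality in \eqref{interp}. Apply it to $\varphi_Rg$ and sum in $R$, using $\alpha(1-\theta)>\frac12+\beta$, to get the second. Finally, \eqref{wsob} follows from the first inequality in \eqref{sph} and the Sobolev inequalities on $S^2$ and $\R^3$.
\end{proof}

On vector fields, let $\widetilde\Ga$ be $\pa_j$ or the Lie derivative $\Omega_j-\mathbf e_j\times$, where $\mathbf e_j$ is the $j$th coordinate vector. On scalars let $\widetilde\Ga=\Ga$. These operators commute with gradient, divergence, curl and $D$. They obey the Leibniz rule for the products in \eqref{V}, and they define norms equivalent to those of $\CH^k$. Put
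\[
\CE_k=\sum_{|I|\le k}\int h'(r)|\widetilde\Ga^Ir|^2+(1+r)|\widetilde\Ga^Iv|^2+|\widetilde\Ga^I[F,G]|^2dx\sim\|V\|_{\CH^k}^2 .
\]
Apply $\widetilde\Ga^I$ to \eqref{V}. The linear terms without $\mu$ and the terms of highest order are treated as in Step 2 of Theorem \ref{ap}. The commutators are bounded by \eqref{moser} at order $k-1$, applied to $\Ga V$ or $\Ga h'(r)$ and to $\na V$. The terms $rv$ and $v\times G$ are bounded by \eqref{moser} at order $k$. For the damping we use $\jb{(1+r)g,Dg}\ge\|g\|_{H^{-1}}^2-\|r\|_{L^\infty}\|g\|^2$. As long as $\|V\|_{L^\infty}$ is small, we thus have
\begin{equation}\label{en}
\frac d{dt}\CE_k+\la\nu\|V\|_{H^{-1}}^2\le C\|[V,\Ga V]\|_{L^\infty}\CE_k,\qquad0\le k\le N .
\end{equation}

The system \eqref{V} is symmetrizable hyperbolic up to a bounded linear term. Friedrichs' scheme with a radial mollifier, which commutes with $\widetilde\Ga$, gives a local solution that is bounded in $\CH^N$ and continuous in $\CH^{N-1}$. It continues as long as $\|V\|_{\CH^N}$ stays small.

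The operator $\pa_t+\mu$ annihilates $r+\na\cdot F$ and $\na\cdot G$, so $V$ is compatible. The divergence-free field $Y=G-\na\times v$ solves $\pa_tY+\mu DY=\na\times(v\times Y)$ with $Y(0)=0$, and an $L^2$ estimate shows that $Y=0$. Hence \eqref{V} reduces to
\begin{equation}\label{red}
\begin{aligned}
(\pa_t+\mu D)v+(1-c^2\na\na\cdot)F&=Q_1:=-\textstyle\sum_lv_l\na v_l-(h'(r)-c^2)\na r,\\
(\pa_t+\mu D)F-D^{-1}v&=Q_2:=-(\na\cdot F)v .
\end{aligned}
\end{equation}
We diagonalize as in \cite{IP,IL}. Let $\La_\perp=\jb{\xi}$, $\La_\parallel=\jb{c\xi}$, $d_\perp=\jb{\xi}^{-2}$, $d_\parallel=1$, and
\[
Z_\perp=\mathbb P(\La_\perp^{-1}F+iv),\qquad Z_\parallel=\mathbb Q(F+i\La_\parallel^{-1}v),\qquad f_\iota=e^{it\La_\iota}Z_\iota\quad(\iota=\perp,\parallel).
\]
Since $Q_1$ is a gradient, \eqref{red} becomes
\begin{equation}\label{prof}
(\pa_t+\mu d_\iota)f_\iota=e^{it\La_\iota}Q_\iota,\qquad Q_\perp=\La_\perp^{-1}\mathbb PQ_2,\quad Q_\parallel=\mathbb QQ_2+i\La_\parallel^{-1}Q_1 .
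\end{equation}
The unknowns are recovered from
\begin{equation}\label{inv}
v=\operatorname{Im}(Z_\perp+\La_\parallel Z_\parallel),\qquad F=\operatorname{Re}(\La_\perp Z_\perp+Z_\parallel),\qquad r=-\na\cdot\operatorname{Re}Z_\parallel .
\end{equation}

Let $[0,t_*]$ be an interval of existence. In the rest of this section all time intervals are intersected with $[0,t_*]$, and $T$ is a power of $2$. Define
\begin{gather*}
\CA(t)=\sum_\iota\sum_{|I|\le s+2}\|\Ga^I[Z_\iota,\La_\iota Z_\iota](t)\|_{L^\infty},\\
\mathcal X(t_*)=\sup_{t\le t_*}\sum_\iota\|f_\iota(t)\|_{X^m}+\sup_{T\ge2}T^{\frac{1+\beta}2}\|\CA\|_{L^2(I_T)} .
\end{gather*}
By \eqref{inv}, $\CA$ controls $\|\Ga^IV\|_{L^\infty}$ for $|I|\le s+1$. By \eqref{data}, \eqref{mult} and \eqref{interp}, $\mathcal X(0)\ls\eps$. By \eqref{wsob} and \eqref{mult}, $\|\jb{x}Q_\iota\|\ls\|V\|_{\CH^3}^2$. So $\jb{x}^\alpha f_\iota$ is continuous in time with values in $L^2$, and $\mathcal X$ is continuous by \eqref{interp}.

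\begin{theorem}[a priori estimates]\label{boot}
If $\mathcal X(t_*)\le\eps_1$, where $\eps\le\eps_1$ and $\eps_1$ is less than a small constant, then $\mathcal X(t_*)\le C\eps+C\eps_1^2$.
\end{theorem}

We assume $\mathcal X(t_*)\le\eps_1$ from now on. Then $\CA\ls\eps_1$ and $\|\CA\|_{L^1(I_T)}\ls\eps_1T^{-\beta/2}$, so $\int\CA\,dt\ls\eps_1$. Thus \eqref{en} gives $\|V\|_{\CH^N}\ls\eps$. By interpolation, $\|V\|_{H^{-1}}^2\gtrsim\eps^{-2/N}\CE_0^{1+1/N}$. Hence $y=\CE_0\exp(-C\int_0^t\CA)$ satisfies $y'\le-\la\nu\eps^{-2/N}y^{1+1/N}$, and so $\CE_0\ls\eps^2\jb{\tau}^{-N}$. With \eqref{interp} we conclude that
\begin{equation}\label{Vdec}
\|V(t)\|_{\CH^k}\ls\eps\jb{\tau}^{-(N-k)/2},\qquad 0\le k\le N .
\end{equation}

Call $\phi=e^{-it\La}g(t)$ an \emph{elementary wave} if $\La=\La_\iota$ and $g$ is a component of $f_\iota$, $\La_\iota f_\iota$ or $\na f_\iota$, or if $\La=-\La_\iota$ and $g$ is the conjugate of such a component. By \eqref{inv}, each component of $[r,v,F]$ is a linear combination of elementary waves. By \eqref{prof}, $\|\pa_tf_\iota\|_{\CH^{N-1}}\ls\eps$ and $\|\pa_tf_\iota\|_1\ls(\nu+\CA)\|V\|_2$. In view of \eqref{Vdec}, every elementary wave therefore satisfies
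\begin{equation}\label{wave}
\begin{gathered}
\sup_t\big(\|g\|_{X^{13}}+\|[g,\pa_tg]\|_{\CH^{N-2}}\big)+\int\big(\|\pa_tg\|+\nu\|g\|\big)dt\ls\eps_1,\\
\|\phi\|_{L^1(I_T;L^\infty)}\ls\eps_1T^{-\beta/2}.
\end{gathered}
\end{equation}

\subsection{Quadratic interactions}

Let $\La_j=\pm\jb{c_j\xi}$ with $c_j\in\{1,c\}$ for $j=0,1,2$, and put
\[
\Phi(\xi,\eta)=\La_0(\xi)-\La_1(\xi-\eta)-\La_2(\eta),\qquad\Theta=\Phi^2+|\na_\eta\Phi|^2 .
\]
It is known that the resonances lie on spheres \cite{Ge,IP}. We need only a rough quantitative form of this fact.

\begin{lemma}\label{reson}
There are a finite set $\mathcal S\subset(0,\infty)$ and a constant $C$, depending only on $c$, such that $\Theta\gtrsim R^{-C}$ whenever $R\ge1$, $|\xi-\eta|\le R$ and
\[
\eta\in\Sigma_R:=\{\eta:\ |\eta|\le R,\ \operatorname{dist}(|\eta|,\mathcal S)\ge R^{-3}\}.
\]
\end{lemma}

\begin{proof}
Consider the following polynomial in $X=[\xi_1,\xi_2,\omega_1,\omega_2]\in\R^8$:
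\begin{multline*}
\mathcal P=\sum_{j=1,2}(\omega_j^2-1-c_j^2|\xi_j|^2)^2+|c_1^2\omega_2\xi_1-c_2^2\omega_1\xi_2|^2\\
+\big((\omega_1+\omega_2)^2-1-c_0^2|\xi_1+\xi_2|^2\big)^2 .
\end{multline*}
On its real zero set $\mathcal Z$, the vector $y=c_j^2\xi_j/\omega_j$ does not depend on $j\in\{1,2\}$. With $\zeta=|y|^2$ we have there $\zeta<\min(c_1^2,c_2^2)$, $\omega_j=\pm(1-\zeta/c_j^2)^{-1/2}$, and
\[
(\omega_1+\omega_2)^2-1-c_0^2\zeta\,(\omega_1/c_1^2+\omega_2/c_2^2)^2=0 .
\]
For each choice of signs, the left side is an analytic and semialgebraic function of $\zeta$ on $(-\infty,\min(c_1^2,c_2^2))$, equal to $3$ or $-1$ at $\zeta=0$. Its zero set is semialgebraic with empty interior, hence finite, and it does not contain $0$. So $|\xi_2|=|\omega_2|\zeta^{1/2}/c_2^2$ takes finitely many values on $\mathcal Z$, all positive. Let $\mathcal S$ consist of these values, for all choices of the $c_j$.

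H\"ormander's inequality \cite{Ho} states that every real polynomial with real zero set $\mathcal Z$ satisfies $|\mathcal P(X)|\ge\la\min\{1,\operatorname{dist}(X,\mathcal Z)\}^C\jb{X}^{-C}$ for some $\la,C>0$. Here the distance to the empty set is $\infty$. Take $X=[\xi-\eta,\eta,\La_1(\xi-\eta),\La_2(\eta)]$. Then $\jb{X}\ls R$, $\operatorname{dist}(X,\mathcal Z)\ge R^{-3}$ and $\mathcal P(X)\ls R^4\Theta$.
\end{proof}

Mollify the indicator function of $\Sigma_{3R/2}$ radially at the scale $R^{-3}/10$. This gives a radial function $0\le\psi_R\le1$ which equals $1$ on $\Sigma_R$, is supported in $\Sigma_{2R}$, and satisfies $|\pa^\gamma\psi_R|\ls R^{3|\gamma|}$. Define
\[
S_Rg=\psi_R(-i\na)\big(\varphi(\cdot/R)g\big).
\]
The operators $S_R$ are bounded on each $\CH^k$, uniformly in $R\ge1$. Moreover
\begin{equation}\label{S1}
\|g-S_Rg\|_1\ls R^{-1/2}\|g\|_{X^2}.
\end{equation}
Indeed, the spatial cutoff costs $R^{-1/2}$ and the frequencies above $R$ cost $R^{-1}$. The other discarded frequencies form a bounded set of measure $O(R^{-3})$, on which we use $\|\varphi(\cdot/R)g\|_{L^1}\ls R\|g\|_{X^0}$. Each Schwartz seminorm of $S_Rg$ is bounded by a power of $R$ times $\|g\|$. So \eqref{d1} gives an absolute exponent $C_1\ge1$ such that, for $T\ge2$ and $t\in I_T$,
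\begin{equation}\label{S2}
\|\jb{x}\na S_Rg\|+T^{\frac32}\big\|\varpi_Te^{-it\La_j}[S_Rg,\,xS_Rg]\big\|_{L^\infty}\ls R^{C_1}\|g\| .
\end{equation}

\begin{lemma}\label{bil}
Let $\phi_j=e^{-it\La_j}g_j$, $j=1,2$, be elementary waves, let $T\ge2$, and put $\mathfrak q=e^{it\La_0}(\phi_2\,\pa_l\phi_1)$. There is a function $b$ on $I_T\times\R^3$ such that
\begin{gather*}
\|\varpi_T(\mathfrak q-\pa_tb)\|_{L^1(I_T;L^2)}\ls\eps_1^2T^{-\frac12-\frac32\beta},\\
\|\varpi_Tb(t)\|\ls\eps_1T^{-\frac{11}8}\|g_1(t)\|,\qquad\|[b,\pa_tb](t)\|_{\CH^{N-3}}\ls\eps_1^2T .
\end{gather*}
\end{lemma}

\begin{proof}
Put $R_2=T^{3\beta}$, $R_1=R_2^{2C_1+1}$ and $\phi_j^\flat=e^{-it\La_j}S_{R_j}g_j$. In Step 2 we lose a factor $R_1^{C_2}$, where the exponent $C_2\ge1$ depends only on $c$, and in particular not on $\beta$ or $N$. Our condition on $\beta$ is
\begin{equation}\label{beta}
3\beta(2C_1+1)C_2\le\tfrac18,\qquad\text{so that}\quad R_1^{C_2}\le T^{1/8}.
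\end{equation}

\medskip\noindent{\it Step 1.} We first replace $\phi_j$ by $\phi_j^\flat$. Write
\[
\phi_2\,\pa_l\phi_1-\phi_2^\flat\,\pa_l\phi_1^\flat=(\phi_2-\phi_2^\flat)\,\pa_l\phi_1+\phi_2^\flat\,\pa_l(\phi_1-\phi_1^\flat),
\]
and measure both terms in $L^1(I_T;L^2)$ with the weight $\varpi_T$. By \eqref{d2}, \eqref{wave}, \eqref{S1} and \eqref{S2}, the first is bounded by
\[
C\eps_1^2\Big(T^{-\frac12}R_2^{-\frac12}+T^{-\frac12-\beta}\big(T^{-\frac\beta2}+R_2^{C_1}T^{-\frac12}\big)\Big).
\]
By \eqref{S1} and \eqref{S2}, the second is bounded by $C\eps_1^2T^{-1/2}R_2^{C_1}R_1^{-1/2}$. Both bounds are $O(\eps_1^2T^{-\frac12-\frac32\beta})$.

\medskip\noindent{\it Step 2.} For a symbol $\fm(\xi,\eta)$, let $\CB[\fm](a_1,a_2)$ be the function with Fourier transform
\[
(2\pi)^{-3}\int e^{it\Phi}\fm(\xi,\eta)\hat a_1(\xi-\eta)\hat a_2(\eta)\,d\eta .
\]
With $a_1=\pa_lS_{R_1}g_1$, $a_2=S_{R_2}g_2$ and $\chi=\psi_{2R_1}(\xi-\eta)\psi_{2R_2}(\eta)$, we have $e^{it\La_0}(\phi_2^\flat\pa_l\phi_1^\flat)=\CB[\chi](a_1,a_2)$. Set
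\[
\fm_0=\frac{\chi\Phi}{i\Theta},\qquad\fm_j=\frac{\chi\,\pa_{\eta_j}\Phi}{i\Theta}\quad(j=1,2,3),\qquad b=\CB[\fm_0](a_1,a_2).
\]
Then $\chi e^{it\Phi}=(\fm_0\pa_t+t^{-1}\sum_j\fm_j\pa_{\eta_j})e^{it\Phi}$. Integration by parts in $\eta$ gives
\begin{multline}\label{ibp}
\CB[\chi](a_1,a_2)-\pa_tb=-\CB[\fm_0](\pa_ta_1,a_2)-\CB[\fm_0](a_1,\pa_ta_2)\\
-\frac1t\sum_{j=1}^3\Big\{\CB[\pa_{\eta_j}\fm_j](a_1,a_2)+\CB[\fm_j](ix_ja_1,a_2)-\CB[\fm_j](a_1,ix_ja_2)\Big\}.
\end{multline}

Let $\fm$ be $\Phi\fm_0$ or one of the symbols on the right of \eqref{ibp}. It is supported in a ball of radius $CR_1$. By Lemma \ref{reson}, its $H^5(\R^6)$ norm is $O(R_1^C)$, with an exponent depending only on $c$. Let $\mathcal K(y,y')$ be its inverse Fourier transform in the variables $(\xi-\eta,\eta)$. Then $\iint\jb{y'}|\mathcal K|\ls R_1^C$, and for any $a,a'$,
\[
e^{-it\La_0}\CB[\fm](a,a')(x)=\iint\mathcal K(y,y')(e^{-it\La_1}a)(x-y)(e^{-it\La_2}a')(x-y')\,dy\,dy' .
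\]
Using $\varpi_T(x)\ls\jb{y'}\varpi_T(x-y')$ and \eqref{mult}, we find
\[
\|\varpi_T\CB[\fm](a,a')\|\ls R_1^C\|a\|\,\|\varpi_Te^{-it\La_2}a'\|_{L^\infty}.
\]
The Cauchy-Schwarz inequality also gives $\|\CB[\fm](a,a')\|\ls R_1^C\|a\|\|a'\|$. Choose $C_2$ so that $R_1^{C_2}$ dominates these powers multiplied by $R_1^{2C_1}$. Then \eqref{S2}, \eqref{beta} and \eqref{ibp} yield $\|\varpi_Tb\|\ls T^{-11/8}\|g_1\|\|g_2\|$ and
\[
\|\varpi_T(\CB[\chi](a_1,a_2)-\pa_tb)\|\ls T^{-\frac{11}8}\eps_1\big(\|\pa_tg_1\|+\|\pa_tg_2\|+\eps_1/t\big).
\]
By \eqref{wave}, the integral of the right side over $I_T$ is $O(\eps_1^2T^{-11/8})$. With Step 1, this proves the first two assertions.

\medskip\noindent{\it Step 3.} We have
\[
\pa_tb=\CB[i\Phi\fm_0](a_1,a_2)+\CB[\fm_0](\pa_ta_1,a_2)+\CB[\fm_0](a_1,\pa_ta_2).
\]
The functions $\Phi$ and $\fm_0$ are invariant under simultaneous rotations of $\xi$ and $\eta$. Hence these bilinear operators obey the Leibniz rule for every $\Ga$. The unweighted bound of Step 2 and \eqref{wave} give $\|[b,\pa_tb]\|_{\CH^{N-3}}\ls R_1^{C_2}\eps_1^2\le T\eps_1^2$.
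\end{proof}

\subsection{Proof of global existence}

\begin{proof}[Proof of Theorem \ref{boot}]
Fix $\iota$ and write $f,\La,d$ for $f_\iota,\La_\iota,d_\iota$.

\medskip\noindent{\it Step 1.} By \eqref{red}, each component of $Q_1$ and $Q_2$ is a linear combination of products $\phi_2\pa_l\phi_1$ of elementary waves, except for the term $(h'(r)-c^2-h''(0)r)\na r$. This term is $O(r^2|\na r|)$, and by \eqref{wsob}
\[
\|\varpi_Tr^2\na r\|_{L^1(I_T;L^2)}\ls\eps_1\int_{I_T}(\CA+\eps_1/T)\CA\,dt\ls\eps_1^3T^{-1}.
\]
The multipliers in \eqref{prof} satisfy \eqref{mult}. They commute with $\widetilde\Ga$, so they are also bounded on $\CH^k$.

Take a smooth partition of unity $\sum_{T\ge1}\chi_T(t)=1$ on $[0,\infty)$. Here $\chi_1$ is supported in $[0,2]$, $\chi_T$ is supported in $I_T$ for $T\ge2$, and $|\chi_T'|\ls1/T$. For $T\ge2$ apply Lemma \ref{bil} with $\La_0=\La$ to each product. Combine the resulting functions $b$ with the same coefficients and multipliers with which the products enter $Q_\iota$, multiply by $\chi_T$, and call the result $b_T$. Put $b_1=0$ and
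\[
e_T=\chi_Te^{it\La}Q_\iota-(\pa_t+\mu d)b_T .
\]
The terms containing $\chi_T'$ or $\mu d$ are $O(\eps_1^2T^{-11/8})$ in $L^1L^2$ with the weight $\varpi_T$; for the latter we use $\int\nu\|g_1\|dt\ls\eps_1$. Hence
\begin{gather*}
\|\varpi_Te_T\|_{L^1L^2}\ls\eps_1^2T^{-\frac12-\frac32\beta},\qquad\|e_T\|_{L^1\CH^{N-3}}\ls\eps_1^2T^2,\\
\|\varpi_Tb_T\|_{L^\infty L^2}\ls\eps_1^2T^{-\frac{11}8},\qquad\|b_T\|_{L^\infty\CH^{N-3}}\ls\eps_1^2T .
\end{gather*}
Now $\jb{x}^\alpha\ls T^\alpha\varpi_T$, $\alpha=\frac12+\frac54\beta$ and $\theta\le\beta/20$. So \eqref{interp} gives
\begin{equation}\label{eb}
\begin{gathered}
\|e_T\|_{L^1X^m}\ls\eps_1^2T^{-\frac\beta4(1-\theta)+2\theta}\le\eps_1^2T^{-\frac\beta{10}},\\
\|b_T\|_{L^\infty X^m}\ls\eps_1^2,\qquad\|b_T\|_{L^\infty\CH^m}\ls\eps_1^2T^{-\frac54}.
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 2.} The function $\tilde f=f-\sum_Tb_T$ solves $(\pa_t+\mu d)\tilde f=\sum_Te_T$ with $\tilde f(0)=f(0)$. The radial symbols $e^{-\kappa d}$ and $\jb{\kappa}^2d^2e^{-\kappa d}$ and their gradients are bounded uniformly in $\kappa\ge0$. Since $d^{-1}$ is $1$ or $1-\Delta$, it follows that
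\[
\|e^{-\kappa d}g\|_{X^m}+\jb{\kappa}^2\|de^{-\kappa d}g\|_{X^{m-2}}\ls\|g\|_{X^m}.
\]
As $\int_0^\infty\mu\jb{\mu t}^{-2}dt\ls1$, Duhamel's formula and \eqref{eb} give
\[
\|\tilde f\|_{L^\infty X^m}+\|\pa_t\tilde f\|_{L^1X^{m-2}}\ls\eps+\eps_1^2 .
\]
At most three of the $b_T$ are nonzero at any time, so $\|f\|_{L^\infty X^m}\ls\eps+\eps_1^2$.

\medskip\noindent{\it Step 3.} Write $\tilde f(t)=\tilde f(0)+\int_0^t\pa_t\tilde f(t')dt'$. For $|I|\le s+2$, the operators $\Ga^I$ and $\Ga^I\La$ map $X^{m-2}$ to $X^{13}$. By \eqref{d3} and Minkowski's inequality, $e^{-it\La}\tilde f$ contributes $O((\eps+\eps_1^2)T^{-(1+\beta)/2})$ to $\|\CA\|_{L^2(I_T)}$. By \eqref{eb} and Sobolev's inequality, $e^{-it\La}(f-\tilde f)$ contributes $O(\eps_1^2T^{-3/4})$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pV}]
Take for $\eps_1$ a large fixed multiple of $\eps$. By Theorem \ref{boot} and continuity, $\mathcal X\ls\eps$ on the whole interval of existence. By \eqref{Vdec} the solution is global. It satisfies $\int_0^\infty\CA\,dt\ls\eps$ and the bound for $\|V\|_{s+4}$ in \eqref{Vb}. Finally, the fractional Hardy inequality and \eqref{Vdec} give
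\[
\|f_\iota\|_{\dot H^{-1/2}}\ls\||x|^{\frac12}f_\iota\|\le\|f_\iota\|_{X^0}^{\frac1{1+2\beta}}\|f_\iota\|^{\frac{2\beta}{1+2\beta}}\ls\eps\jb{\tau}^{-\frac{N\beta}{1+2\beta}}\le\eps\jb{\tau}^{-20}.
\]
By \eqref{inv}, this controls the low frequencies of $F$ in $\dot H^{-1/2}$. The high frequencies are controlled by $\|F\|$.
\end{proof}

\section{Decay in time for the nonlinear system}\label{s6}

It remains to prove Proposition \ref{pD}. Let $s=13$ and $\delta=\eps\nu^{2/3}$. By Proposition \ref{pW}, $\|W\|_{13}\ls\eps\nu\le\delta$. Put
\[
\Psi=\CN(U)-\CN(U^a)-\CN(W)-\CR .
\]
Both $\Psi$ and $\CN(W)$ are compatible, and $W=W_1+W_2$ with
\[
W_1=e^{tL}W(0)+\int_0^te^{(t-t')L}\Psi\,dt',\qquad W_2=\int_0^te^{(t-t')L}\CN(W)\,dt' .
\]

\subsection{Time rate for the forced part}

The datum $W(0)$ is the sum of $U_0^*$ and $(V-U^a)(0)$. Each of them is compatible and has $\dn{\cdot}\ls\eps\nu$.

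Every term of $\CN(U)-\CN(U^a)-\CN(W)$ contains a factor from $U^a$ and a factor from $W$, with at most one derivative. The residual is given by \eqref{res}, and $\CR_4$ is a curl. Using $L^6\cdot L^2\subset L^{3/2}\subset\dot H^{-1/2}$ and $W^{14,6}\subset W^{13,\infty}$, we obtain
\[
\dn{\Psi}\ls\|[V,U^a]\|_{W^{14,6}}\big(\|W\|_{13}+\nu\|V\|_{17}\big)+\nu^2\big(\|V\|_{17}+\|F\|_{\dot H^{-1/2}}\big).
\]
Moreover $\|[V,U^a]\|_{W^{14,6}}\ls A^{2/3}\|V\|_{17}^{1/3}$. By H\"older's inequality, \eqref{Vb} and \eqref{AR},
\[
\int_0^\infty\jb{\tau}^5\dn{\Psi}\,dt\ls\eps\nu\Big(\int_0^\infty A\,dt\Big)^{\frac23}\Big(\int_0^\infty\jb{\tau}^{15}\|V\|_{17}\,dt\Big)^{\frac13}+\eps\nu\ls\delta .
\]
Now apply Corollary \ref{lin}, together with $\jb{\tau-\tau'}^{-\kappa}\ls\jb{\tau}^{-\kappa}\jb{\tau'}^5$ for $0\le\kappa\le5$. For the components of $W_1$ and $0\le j\le3$, this gives
\begin{equation}\label{W1}
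\jb{\tau}^5\|\na^j\si_1\|+\jb{\tau}^{\frac54+\frac j2}\|\na^j[w_1,\tE_1]\|+\jb{\tau}^{\frac34+\frac j2}\|\na^j\tB_1\|\ls\delta .
\end{equation}

\subsection{Time rate for the full remainder}

Each component of $\CN(W)$ is a sum of terms $ab$ and $a\,\pa_lb$. Here $a$ is $h'(\si)-c^2$ or a component of $[\si,w]$, and $b$ is a component of $W$. The Leibniz rule, interpolation and the Moser inequalities give
\begin{align*}
\sup_{|\xi|\le1}|\xi|^j|\widehat{\CN(W)}|&\ls\|W\|_1\|\na^jW\|&&(0\le j\le3),\\
\|\na^j\CN(W)\|&\ls\|W\|_{L^\infty}\|\na^jW\|_1&&(0\le j\le12).
\end{align*}
In the first line, for $j\ge1$, we used the $L^1$ norms of $\na^j(ab)$ and $\na^{j-1}(a\,\pa_lb)$.

The magnetic component of $\CN(W)$ vanishes. By Lemma \ref{freq}, at frequencies $k\le1$ the operator $e^{tL}$ therefore acts on $\CN(W)$ with the bound $C(e^{-\la\tau}+ke^{-\la\tau k^2})$. Multiplied by $k^j$, this bound has $L^2(k\le1)$ norm $O(\jb{\tau}^{-5/4-j/2})$. At frequencies $k\ge1$ we use \eqref{hf}, with $l=9$ for $t'\le t/2$ and $l=3$ for $t'\ge t/2$. With $\tau'=\nu t'$, and since $\jb{\tau}^{-5/4}$ is integrable, we obtain for $0\le j\le3$
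\begin{equation}\label{W2}
\begin{aligned}
\nu\|\na^jW_2(t)\|&\ls\jb{\tau}^{-\frac54-\frac j2}\int_0^{\tau/2}\big(\|W\|_1\|W\|+\|W\|_{L^\infty}\|W\|_{13}\big)d\tau'\\
&\quad+\sup_{\tau/2\le\tau'\le\tau}\big(\|W\|_1\|\na^jW\|+\|W\|_{L^\infty}\|\na^6W\|_1\big).
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{GN}
\|W\|_{L^\infty}\ls\|W\|^{\frac12}\|\na^3W\|^{\frac12},\qquad\|\na^6W\|_1\ls\|\na^3W\|^{\frac35}\|W\|_{13}^{\frac25},
\end{equation}
and hence $\|W\|_{L^\infty}\|\na^6W\|_1\ls\|W\|_{13}\|\na^3W\|$. Define
\[
\mathcal M(t)=\sup_{t'\le t}\sum_{j\le3}\jb{\tau'}^{\frac34+\frac j2}\|\na^jW(t')\| .
\]
The integrand in \eqref{W2} is $O(\eps\nu\mathcal M\jb{\tau'}^{-3/4})$, and the supremum is $O(\eps\nu\mathcal M\jb{\tau}^{-3/4-j/2})$. With \eqref{W1} we get $\mathcal M\le C\delta+C\eps\mathcal M$. Thus
\begin{equation}\label{r1}
\|\na^jW\|\ls\eps\nu^{\frac23}\jb{\tau}^{-\frac34-\frac j2},\qquad0\le j\le3 .
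\end{equation}

\subsection{Time rates for the velocity, the electric field and the density}

Insert \eqref{r1} and \eqref{GN} into \eqref{W2} once more. The integrand is now $O(\delta^2\jb{\tau'}^{-3/2})$, and the supremum is $O(\delta^2\jb{\tau}^{-3/2-j/2}+\delta^2\jb{\tau}^{-57/20})$. We have $\frac{57}{20}>\frac{11}4$ and $\delta^2/\nu=\eps^2\nu^{1/3}$. Together with \eqref{W1}, this gives
\begin{equation}\label{r2}
\|\na^j[\si,w,\tE]\|\ls\eps\nu^{\frac13}\jb{\tau}^{-\frac54-\frac j2},\qquad0\le j\le3 .
\end{equation}

For the density component $\si_2$ of $W_2$ we use the first estimate of Lemma \ref{freq}. Let $0\le j\le2$. Bound the multiplier $k^{j+1}\jb{k}^{-1}$ by $k^{j+1}$ on the terms $ab$ and by $k^j$ on the terms $a\,\pa_lb$. By \eqref{r1} and \eqref{r2},
\begin{align*}
\|k^{j+1}\jb{k}^{-1}\widehat{\CN(W)}\|&\ls\|[\si,w]\|_{L^\infty}\|\na^{j+1}W\|+\|W\|_{L^\infty}\|\na^{j+1}[\si,w]\|\\
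&\ls\eps^2\nu\jb{\tau}^{-\frac{13}4-\frac j2}.
\end{align*}
Consequently
\[
\|\na^j\si_2(t)\|\ls\eps^2\int_0^\tau e^{-(\tau-\tau')/2}\jb{\tau'}^{-\frac{13}4-\frac j2}d\tau'\ls\eps^2\jb{\tau}^{-\frac{13}4-\frac j2}.
\]
This bound, \eqref{W1}, \eqref{r1} and \eqref{r2} prove Proposition \ref{pD}, and with it Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{CPSX} T. Crin-Barat, Y.-J. Peng, L.-Y. Shou and J. Xu, A new characterization of the dissipation structure and the relaxation limit for the compressible Euler-Maxwell system, arXiv:2407.00277.

\bibitem{Deng} Y. Deng, Multispeed Klein-Gordon systems in dimension three, arXiv:1602.01820.

\bibitem{Duan} R.-J. Duan, Global smooth flows for the compressible Euler-Maxwell system: relaxation case, J. Hyperbolic Differ. Equ. 8 (2011); arXiv:1006.3606.

\bibitem{Ge} P. Germain, Global existence for coupled Klein-Gordon equations with different speeds, arXiv:1005.5238.

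\bibitem{GM} P. Germain and N. Masmoudi, Global existence for the Euler-Maxwell system, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, Global solutions for 3D quadratic Schr\"odinger equations, Int. Math. Res. Not. (2009).

\bibitem{Ha} R. S. Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982).

\bibitem{Ho} L. H\"ormander, On the division of distributions by polynomials, Ark. Mat. 3 (1958).

\bibitem{IL} A. D. Ionescu and V. Lie, Long term regularity of the one-fluid Euler-Maxwell system in 3D with vorticity, arXiv:1611.03756.

\bibitem{IP} A. D. Ionescu and B. Pausader, Global solutions of quasilinear systems of Klein-Gordon equations in 3D, J. Eur. Math. Soc. 16 (2014); arXiv:1208.2661.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975).

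\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).

\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).

\bibitem{MNO} S. Machihara, K. Nakanishi and T. Ozawa, Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation, Rev. Mat. Iberoamericana 19 (2003).

\bibitem{RS} F. Rousset and C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system, arXiv:1911.08978.

\bibitem{Sun} C. Sun, Large time existence of Euler-Korteweg equations and two-fluid Euler-Maxwell equations with vorticity, arXiv:2008.08354.

\bibitem{TWW} Z. Tan, Y. J. Wang and Y. Wang, Decay estimates of solutions to the compressible Euler-Maxwell system in $\R^3$, arXiv:1207.2207.

\bibitem{UWK} Y. Ueda, S. Wang and S. Kawashima, Dissipative structure of the regularity-loss type and time asymptotic decay of solutions for the Euler-Maxwell system, SIAM J. Math. Anal. 44 (2012).

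\bibitem{Xu} J. Xu, Global classical solutions to the compressible Euler-Maxwell equations, arXiv:1109.5447.

\bibitem{XMK} J. Xu, N. Mori and S. Kawashima, $L^p$-$L^q$-$L^r$ estimates and minimal decay regularity for compressible Euler-Maxwell equations, arXiv:1410.4913.

\end{thebibliography}

\end{document}
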